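# Mapping cones and operator systems: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and Størmer characterized right-CP-invariant cones and mapping cones on $M_n$ in terms of operator systems. We give a direct proof in three short lemmas, using no structure theory of operator systems. Two assertions in the original statement are false: the associated operator system is not unique, and one implication needs the cone to be closed. We give counterexamples to both, and prove corrected versions together with the rest of the statement.

## 1. Definitions and results

All cones are convex and contain $0$. Maps are linear maps $M_n\to M_n$, and $\mathrm{Ad}_B(x)=B^*xB$. For $X\in M_m\otimes M_n$, $A\in M_{m,k}$ and a map $\Phi$, write
$$X\cdot A=(A\otimes I)^*X(A\otimes I),\qquad \Phi[X]=(\mathrm{id}_m\otimes\Phi)(X).$$

An *operator system* $O$ on $M_n$ is a sequence of cones $O_m\subseteq M_m\otimes M_n$ such that $O_1=M_n^+$ and $O_m\cdot A\subseteq O_k$ for all $A\in M_{m,k}$. As in [JS], the cones need not be closed; we call $O$ *closed* if they are. It is *super-homogeneous* if $\mathrm{Ad}_B[O_m]\subseteq O_m$ for all $m$ and all $B\in M_n$. The system of positive semidefinite cones is denoted by $M_n$. Put
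$$\mathcal{CP}(O,O')=\{\Phi:\Phi[O_m]\subseteq O'_m\text{ for all }m\},\qquad \mathcal{CP}=\mathcal{CP}(M_n,M_n).$$

Let $e=\sum_i e_i\otimes e_i$ and $E=ee^*$. The *Choi matrix* $C_\Phi=\Phi[E]$ defines a linear bijection from maps onto $M_n\otimes M_n$. For a cone $\mathcal C$ of maps, put
$$C_{\mathcal C}=\{C_\Phi:\Phi\in\mathcal C\},\qquad \mathcal C^\circ=\{\Psi:\operatorname{Tr}(C_\Psi C_\Phi)\ge0\text{ for all }\Phi\in\mathcal C\}.$$
The adjoint is defined by $\operatorname{Tr}(\Phi(x)y)=\operatorname{Tr}(x\Phi^\dagger(y))$.

Let $\mathcal P$ be the cone of positive maps. The cone $\mathcal S$ of *superpositive* maps consists of the sums of maps
$$\tau_{P,Q}(x)=\operatorname{Tr}(Px)\,Q,\qquad P,Q\ge0.$$
Since $\tau_{P,Q}$ has Choi matrix $P^T\otimes Q$, the cone $C_{\mathcal S}$ consists of the *separable* matrices, that is, the sums of tensor products of positive semidefinite matrices.

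A cone $\mathcal C$ is *right-CP-invariant* if $\mathcal C\circ\mathcal{CP}\subseteq\mathcal C$, and *left-CP-invariant* if $\mathcal{CP}\circ\mathcal C\subseteq\mathcal C$. A *mapping cone* is a nonzero closed cone in $\mathcal P$ with both properties.

The main result of [JS] is its Theorem 6 together with the mapping cone version, Corollary 8. In corrected form it consists of the following three theorems.

**Theorem A.** *For a cone $\mathcal C$ of maps, conditions (1)–(3) below are equivalent and imply (4). If $\mathcal C$ is closed, all four are equivalent.*

1. *$\mathcal C$ is right-CP-invariant and $\mathcal S\subseteq\mathcal C\subseteq\mathcal P$.*
2. *$C_{\mathcal C}=O_n$ for some operator system $O$.*
3. *$\mathcal C=\mathcal{CP}(M_n,O)$ for some operator system $O$.*
4. *$(\mathcal C^\circ)^\dagger=\mathcal{CP}(O,M_n)$ for some operator system $O$.*

*A given $O$ satisfies (2) if and only if it satisfies (3). It satisfies (4) if and only if $\overline{O_n}=\overline{C_{\mathcal C}}$. In general, (4) holds if and only if $\overline{\mathcal C}$ satisfies (1).*

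**Theorem B.** *For a closed cone $\mathcal C$ of maps, the following are equivalent.*

1. *$\mathcal C$ is a mapping cone.*
2. *$C_{\mathcal C}=O_n$ for some super-homogeneous $O$.*
3. *$\mathcal C=\mathcal{CP}(M_n,O)$ for some super-homogeneous $O$.*
4. *$(\mathcal C^\circ)^\dagger=\mathcal{CP}(O,M_n)$ for some super-homogeneous $O$.*
5. *$\mathcal C=\mathcal{CP}(O,O')$ for some super-homogeneous $O$ and $O'$.*

*One closed system can be used in (2), (3) and (4) simultaneously.*

Call $O$ *saturated* if $X\in O_m$ whenever $X\cdot A\in O_n$ for all $A\in M_{m,n}$.

**Theorem C (uniqueness).**

(i) *Let $\mathcal C$ satisfy A(1). All operator systems with $O_n=C_{\mathcal C}$ agree at the levels $m\le n$. Exactly one of them is saturated, and it contains the others.*

(ii) *The assignment $O\mapsto\mathcal{CP}(M_n,O)$ is a bijection from the closed, saturated, super-homogeneous operator systems onto the mapping cones.*

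(iii) *For every $n\ge2$ there is a mapping cone for which two closed super-homogeneous systems both satisfy B(2), B(3) and B(4), but differ at level $n+1$.*

## 2. Previous work and what is new

**Differences from the original statement.** In [JS] the system is asserted to be unique without saturation, and A(4) is asserted to imply A(1) without closedness. Neither assertion is true. Theorem C(iii) refutes the first. For the second, take $n\ge 2$ and
$$\mathcal C=\{0\}\cup\{\Phi:C_\Phi\text{ is positive definite}\}.$$
Its closure is $\mathcal{CP}$, so A(4) holds. But it omits $\tau_{P,P}$ when $P$ has rank one, so A(1) fails. Everything else in Theorem 6 and Corollary 8 of [JS] is proved here under the original hypotheses.

**The earlier proof.** The only proof I know is that of [JS]; see also Johnston's thesis [J, §6.2]. It uses:

- the assertion that an operator system on $M_n$ is determined by its $n$th cone (Proposition 3);
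- the consequence that complete positivity between any two such systems can be tested at level $n$ (Corollary 4);
- a separate duality theorem for compositions of maps (Proposition 5);
- the description of the minimal and maximal operator systems in [JKPP].

The first two are false in general, as Section 4 shows. The proof below uses none of the four. It computes $\mathcal{CP}(M_n,O)$ and $\mathcal{CP}(O,M_n)$ directly, for arbitrary $O$ and at all levels at once, so no reduction to level $n$ is needed. It also uses the largest system with a given $n$th cone in place of the smallest, which makes closedness automatic.

Only two standard results are quoted in the proof:

- Every map in $\mathcal{CP}$ is a sum of maps $\mathrm{Ad}_B$ [C].
- The bidual of a cone in a finite-dimensional real inner product space is its closure [R, §14]. This is used only for condition (4).

**Credit for ingredients.** The construction in Lemma 3 is Xhabli's [X]. The calculations with $e$ in Lemma 1 are standard, in the tradition of Choi [C]; compare [DN, Proposition 3.1] and the duality theory in [BN, DEN]. The fact that a mapping cone contains $\mathcal S$ is well known, and we include its proof.

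The failure of uniqueness is implicit in known results. On $M_2$, the separable system and the system of positive matrices with positive partial transpose agree up to level $3$ [W, HHH] and differ at level $4$ [W, H]. This example appears in [DN], and Netzer [N] goes further on the non-subhomogeneity of separable systems. I know of no source that points out the conflict with [JS], whose uniqueness assertion is still quoted, for instance in [KK].

The contributions here are the short proof, the corrected statement, and an elementary counterexample for every $n\ge2$ at the first possible level, $n+1$.

## 3. The proof

We use four elementary observations.

**(a)** We have $(X\cdot A)\cdot B=X\cdot(AB)$ and $\Phi[X\cdot A]=\Phi[X]\cdot A$.

**(b)** Every vector $\sum_i v_i\otimes e_i\in\mathbb C^m\otimes\mathbb C^n$ equals $(A\otimes I)e$, where $A\in M_{m,n}$ has columns $v_i$.

**(c)** For $A\in M_n$ we have $(A^*\otimes I)e=(I\otimes\bar A)e$. Hence $C_\Phi\cdot A=C_{\Phi\circ\mathrm{Ad}_{A^T}}$.

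**(d)** For $Q\in M_1\otimes M_n$ and $a\in\mathbb C^m$ we have $Q\cdot a^*=aa^*\otimes Q$. Hence every operator system contains all separable matrices.

**Lemma 1.** *Let $O$ be an operator system and put $\mathcal K=\{\Phi:C_\Phi\in O_n\}$. Then*
$$\mathcal{CP}(M_n,O)=\mathcal K,\qquad \mathcal{CP}(O,M_n)=(\mathcal K^\circ)^\dagger.$$

*Proof.* If $\Phi\in\mathcal{CP}(M_n,O)$, then $C_\Phi=\Phi[E]\in O_n$. Conversely, let $C_\Phi\in O_n$. By (b), each positive semidefinite element of $M_m\otimes M_n$ is a sum of matrices $E\cdot A^*$, and $\Phi[E\cdot A^*]=C_\Phi\cdot A^*\in O_m$.

For the second formula, let $X\in O_m$ and $v=(A\otimes I)e$ with $A\in M_{m,n}$. Then
$$v^*\,\Psi^\dagger[X]\,v=\operatorname{Tr}\big(E\,\Psi^\dagger[X\cdot A]\big)=\operatorname{Tr}\big(C_\Psi\,(X\cdot A)\big).$$
By (b), the left side is nonnegative for all $m,X,A$ exactly when $\Psi^\dagger\in\mathcal{CP}(O,M_n)$. The matrices $X\cdot A$ range over precisely $O_n$, so the right side is always nonnegative exactly when $\Psi\in\mathcal K^\circ$. ∎

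**Lemma 2.** *For all operator systems $O,O'$ we have $\mathcal S\subseteq\mathcal{CP}(O,O')\subseteq\mathcal P$. The cone $\mathcal{CP}(O,O')$ is right-CP-invariant if $O$ is super-homogeneous, and left-CP-invariant if $O'$ is.*

*Proof.* The inclusion in $\mathcal P$ is the condition at level $1$. If $X\in O_m$, then $\tau_{P,Q}[X]=Y\otimes Q$, where $a^*Ya=\operatorname{Tr}(P(X\cdot a))\ge0$ for all $a\in\mathbb C^m$. So $Y\otimes Q\in O'_m$ by (d), which gives the inclusion of $\mathcal S$. Finally, every map in $\mathcal{CP}$ is a sum of maps $\mathrm{Ad}_B$, so it preserves the cones of a super-homogeneous system. ∎

**Lemma 3.** *If $\mathcal C$ satisfies A(1), then*
$$U_m=\{X\in M_m\otimes M_n: X\cdot A\in C_{\mathcal C}\text{ for all }A\in M_{m,n}\}$$
*defines an operator system with $U_n=C_{\mathcal C}$. It is closed if $\mathcal C$ is closed, and super-homogeneous if $\mathcal C$ is left-CP-invariant.*

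*Proof.* Each $U_m$ is an intersection of linear preimages of $C_{\mathcal C}$. So it is a cone, and is closed if $\mathcal C$ is. By (a), $U_m\cdot A\subseteq U_k$ for $A\in M_{m,k}$. Taking $A=I$ gives $U_n\subseteq C_{\mathcal C}$, and (c) gives the reverse inclusion.

By (d), $Q\in U_1$ means that $aa^*\otimes Q\in C_{\mathcal C}$ for all $a\in\mathbb C^n$. This holds if $Q\ge0$, because $\mathcal S\subseteq\mathcal C$. Conversely, for $a=e_1$ it implies that $x\mapsto x_{11}Q$ is a positive map, so $Q\ge0$.

If $\mathcal C$ is left-CP-invariant and $X\in U_m$, then $\mathrm{Ad}_B[X]\cdot A=\mathrm{Ad}_B[X\cdot A]\in\mathrm{Ad}_B[C_{\mathcal C}]\subseteq C_{\mathcal C}$. ∎

**Proof of Theorem A.** Lemma 3 gives (1)⇒(2). Lemma 1 gives (2)⇔(3) and (2)⇒(4), with the same $O$. Lemma 2 gives (3)⇒(1), since $M_n$ is super-homogeneous.

By Lemma 1, a system $O$ satisfies (4) exactly when $\mathcal C^\circ=\mathcal K^\circ$, where $\mathcal K=\mathcal{CP}(M_n,O)$. By biduality this means $\overline{\mathcal C}=\overline{\mathcal K}$, that is, $\overline{C_{\mathcal C}}=\overline{O_n}$. (Biduality is applied in the Hermitian matrices. This is legitimate because $\mathcal C^\circ=\mathcal K^\circ\supseteq\mathcal P^\circ\supseteq\mathcal S$ and $C_{\mathcal S}$ spans the Hermitian matrices, which forces the elements of $C_{\mathcal C}$ and $C_{\mathcal K}$ to be Hermitian.)

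The cone $\mathcal K$ satisfies (1), and (1) passes to closures. So (4) implies (1) for $\overline{\mathcal C}$. The converse follows from (1)⇒(4), since $\mathcal C$ and $\overline{\mathcal C}$ have the same dual. ∎

**Proof of Theorem B.** Let $\mathcal C$ be a mapping cone. As it is nonzero, there are $\Omega\in\mathcal C$ and $R\ge0$ with $\operatorname{Tr}\Omega(R)=1$. Then
$$\tau_{P,Q}=\tau_{I,Q}\circ\Omega\circ\tau_{P,R}\in\mathcal C\qquad(P,Q\ge0),$$
so $\mathcal S\subseteq\mathcal C$. Lemma 3 now gives (2) with a closed system.

Lemma 1 shows that (2) implies (3) and (4) with the same system, and (3) is a special case of (5). Lemma 2 gives (5)⇒(1). Finally, under (4), the preceding proof shows that $\mathcal C$ is the closure of $\mathcal{CP}(M_n,O)$. This closure is a mapping cone by Lemma 2. ∎

**Proof of Theorem C(i) and (ii).** Suppose $O_n=C_{\mathcal C}$. Then $O_m\subseteq U_m$ for all $m$, and equality for all $m$ is the definition of saturation. If $m\le n$, choose $V\in M_{m,n}$ with $VV^*=I_m$. Each $X\in U_m$ then equals $(X\cdot V)\cdot V^*\in O_m$. This proves (i).

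If $O$ is closed and super-homogeneous, then $\mathcal{CP}(M_n,O)$ is closed by Lemma 1, and so is a mapping cone by Lemma 2. The assignment in (ii) is injective by Lemma 1 and (i). It is surjective because the system $U$ used in the proof of Theorem B is saturated. ∎

## 4. Uniqueness fails at level $n+1$

This section is needed only to show that the original uniqueness assertion is false.

**Proposition.** *For all $m,n\ge2$ there are two closed super-homogeneous operator systems on $M_n$ that agree at all levels below $m$ and differ at level $m$.*

The argument combines the partial transpose test [P] with a variant of the range criterion [H].

*Proof.* Identify $\mathbb C^m$ and $\mathbb C^n$ with the polynomials in $t$ of degree less than $m$ and $n$, with orthonormal bases $1,t,t^2,\dots$. Let $N\subseteq\mathbb C^m\otimes\mathbb C^n$ be the kernel of the multiplication map $p\otimes q\mapsto pq$. It contains no nonzero product vector.

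Define $Z\ge0$ in $M_m\otimes M_n$ by
$$w^*Zw=\sum_d c_d\Big|\sum_{i+j=d}w_{ij}\Big|^2,\qquad c_1=2,\quad c_d=1\ \ (d\ne1).$$
Then $\ker Z=N$.

*Step 1: $Z$ is not separable.* Consider the linear functional
$$\ell(X)=X_{00,00}+X_{11,11}-X_{01,10}-X_{10,01}.$$
We have $\ell(xx^*\otimes yy^*)=|x_0\bar y_0-x_1\bar y_1|^2\ge0$, while $\ell(Z)=1+1-2-2<0$.

*Step 2: if $A\in M_m$ is singular, $0\ne B\in M_n$ and $(A\otimes B)N\subseteq N$, then $\operatorname{rank}A\le1$.* Put $a_i=A(t^i)$ and $b_j=B(t^j)$. Since $t^{i+1}\otimes t^j-t^i\otimes t^{j+1}\in N$, we have the polynomial identities
$$a_{i+1}b_j=a_ib_{j+1}\qquad(0\le i\le m-2,\ \ 0\le j\le n-2).$$
Choose $j$ with $(b_j,b_{j+1})\ne(0,0)$. If $b_j=0$, then $a_0=\dots=a_{m-2}=0$ and we are done.

Otherwise $a_i=a_0\rho^i$ for all $i$, where $\rho=b_{j+1}/b_j\in\mathbb C(t)$. Since $A$ is singular, $a_0f(\rho)=0$ for some nonzero complex polynomial $f$. Factoring $f$ into linear factors shows that $a_0=0$ or $\rho$ is constant. In both cases $\operatorname{rank}A\le1$.

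*Step 3: the two systems.* Write $Z(A,B)=(A\otimes B)^*Z(A\otimes B)$. For $r\in\{m-1,m\}$, let $O^{(r)}_k$ consist of the finite sums of matrices
$$Z(A,B),\qquad A\in M_{m,k},\quad\operatorname{rank}A\le r,\quad B\in M_n.$$
These are cones of positive semidefinite matrices, and
$$Z(A,B)\cdot A'=Z(AA',B),\qquad \mathrm{Ad}_{B'}[Z(A,B)]=Z(A,BB').$$
If $u$ denotes the constant polynomial $1$ in either space, then $Z(u,uy^*)=yy^*$ for $y\in\mathbb C^n$. Hence $O^{(r)}_1=M_n^+$. So both families are super-homogeneous operator systems. They agree for $k<m$, where the rank condition is vacuous.

To see that $O^{(r)}_k$ is closed, consider its generators with $\|A\|=\|B\|=1$. They form a compact set. Each has positive trace, because the range of $A\otimes B$ contains a nonzero product vector and so is not contained in $N$. Their convex hull is therefore compact and omits $0$, and the cone over such a set is closed.

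*Step 4: the systems differ at level $m$.* We have $Z=Z(I,I)\in O^{(m)}_m$. Suppose that also $Z\in O^{(m-1)}_m$, say $Z=\sum_sZ(A_s,B_s)$ with each $A_s$ singular and each $B_s\ne0$. The summands are positive semidefinite, so each vanishes on $N$. This means $(A_s\otimes B_s)N\subseteq N$. By Step 2 we can write $A_s=x_sy_s^*$. Then
$$Z=\sum_s y_sy_s^*\otimes Z(x_s,B_s)$$
is separable, contradicting Step 1. ∎

**Proof of Theorem C(iii).** Take $m=n+1$. The two systems have the same closed $n$th cone, say $C_{\mathcal C}$. By Theorem B, $\mathcal C$ is a mapping cone. By Lemma 1, both systems satisfy B(2), B(3) and B(4). They differ at level $n+1$. ∎

These two systems also contradict Proposition 3 of [JS]. The identity map from $O^{(n+1)}$ to $O^{(n)}$ preserves the $n$th cone without being completely positive, which contradicts Corollary 4 there.

Unrestricted uniqueness does hold for $\mathcal C=\mathcal{CP}$. If $O_n$ is the positive semidefinite cone, Lemma 1 puts the identity map in both $\mathcal{CP}(M_n,O)$ and $\mathcal{CP}(O,M_n)$, so $O=M_n$.
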